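\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\kk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Pell's equation on sumsets and product sets]{Pell's Equation on Sumsets and Product Sets, and Class Groups of Real and Imaginary Quadratic Fields}
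\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cA$ and $\cB$ be arbitrary sets of at least $X^{\eps}$ integers up to $X$. We prove that, for almost all pairs $(a,b)\in\cA\times\cB$, Pell's equation for $a+b$ and for $ab$ has no nontrivial solution below any fixed power of $X$. The hypothesis on the sizes is close to best possible. In the same families we bound the $\ell$-torsion in class groups of real and imaginary quadratic fields. For large $\ell$ the saving in the exponent is an arbitrarily large multiple of the one known under GRH. Both results come from a structure theorem: small solutions of Pell's equation along a matrix of bounded rank themselves form, piece by piece, matrices of bounded rank.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{sec:intro}

Since the time of Gauss, the class number of a real quadratic field has been hard to separate from its fundamental unit. If the field has discriminant $d$, class number $h$ and fundamental unit $\epsilon$, then Dirichlet's formula reads
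\begin{equation}\label{eqn:dirichlet}
2h\log\epsilon=\sqrt d\,L(1,\chi_d).
\end{equation}
The product on the left is well behaved. Siegel \cite{Si} found its mean value. Rhoades and Waldherr \cite{RW} showed that, up to elementary factors, it is a Fourier coefficient of a mock modular form with shadow $\Theta^3$ (see also \cite{DIT}). To pass from such a coefficient to the class number, one needs the size of the unit.

For a positive nonsquare $D$, let $\epsilon_D=x+y\sqrt D$ be the least solution of $x^2-Dy^2=1$ in positive integers. Trivially $\epsilon_D>\sqrt D$. Hooley \cite{Ho} showed that $\epsilon_D>D^\theta$ for almost all $D$ if $\theta<3/2$. Fouvry and Jouve \cite{FJ} extended this to $\theta<7/4$, and Reuss \cite{Re} to $\theta<3$. Very recently Diao \cite{Di} reached every $\theta$, proving that
\begin{equation}\label{eqn:diao}
\#\{D\le X:\epsilon_D\le D^\theta\}\ll X^{1-c/\theta^2}\qquad(\theta\ge3).
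\end{equation}
Hooley conjectured that the true order of this count is $X^{1/2}(\log X)^2$.

It is natural to ask what happens in thin families. The bound \eqref{eqn:diao} says nothing about a family with fewer than $X^{1-c/\theta^2}$ members, and even Hooley's conjecture says nothing below $X^{1/2}$. Here we treat \emph{all} sumsets and \emph{all} product sets whose two constituents have at least $X^\eps$ elements. Nothing is assumed about the distribution of these sets.

To include imaginary quadratic fields, we allow a general right-hand side. Let $n$ be an odd integer, and let $\rad(n)$ be the product of the primes dividing it. We call a triple of integers $(D,x,y)$ an \emph{$(n,Y)$-solution} if $D$ is not a square, $x\ge0$, $y\ge1$, $\gcd(x,y)=\gcd(D,n)=1$, and
\[
x^2-Dy^2=n,\qquad x^2+|D|y^2\le Y^2 .
\]
Let $\cS_n(Y)$ be the set of $D$, of either sign, which occur in such a triple. Note that $D\in\cS_1(Y)$ whenever $\epsilon_D\le Y$.

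\begin{theorem}\label{thm:main}
For all $\eps>0$ and $\theta\ge1$ there is a $\delta>0$ such that the following holds for all large $X$. Let $\cA,\cB\subset[-X,X]$ be sets of integers with $|\cA|,|\cB|\ge X^\eps$, and let $n$ be odd with $\rad(n)\le X^{\eps/8}$. Then
\begin{align*}
\#\{(a,b)\in\cA\times\cB: a+b\in\cS_n(X^\theta)\}&\le X^{-\delta}|\cA||\cB|,\\
\#\{(a,b)\in\cA\times\cB: ab\in\cS_n(X^\theta)\}&\le X^{-\delta}|\cA||\cB|.
\end{align*}
\end{theorem}

\begin{remark}
One cannot replace $X^\eps$ by $X^{c/\log\log X}$ with $c>0$ small. Let $M\le X^{1/4}$ have as many divisors as possible, let $\cA$ be the set of these divisors, and let $\cB$ consist of the squares $v^2\le X$ with $M\mid v$. Then every $D=v^2+a$ has the small solution $x=1+2v^2/a$, $y=2v/a$.
\end{remark}

Taking $n=1$ shows that $\epsilon_D$ exceeds every fixed power of $D$ for almost all nonsquare $D$ in each of the following families:
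\begin{enumerate}
\item the integers whose digits in a fixed base lie in a fixed set of at least two digits;
\item the integers up to $X$ with no prime factor above $(\log X)^\kappa$, for fixed $\kappa>1$;
\item any arithmetic progression in $[1,X]$ with at least $X^\eps$ terms.
\end{enumerate}

We next turn to class groups. Under GRH, Ellenberg and Venkatesh \cite{EV} proved that the $\ell$-torsion subgroup $\Cl(\Q(\sqrt D))[\ell]$ has order at most $|D|^{1/2-1/(2\ell)+o(1)}$.

\begin{corollary}\label{cor:class}
For all $\eps>0$ and $\theta\ge1$ there are $\delta>0$ and $\ell_0$ with the following property. Fix an integer $\ell\ge\ell_0$, let $X$ be large, and let $\cA,\cB$ be as in Theorem \ref{thm:main}. Then for all but $X^{-\delta}|\cA||\cB|$ pairs $(a,b)$, every squarefree $D\ne1$ in $\{a+b,ab\}$ satisfies
\[
|\Cl(\Q(\sqrt D))[\ell]|\le|D|^{1/2}X^{-\theta/\ell}.
\]
If moreover $D>0$, then the fundamental unit of $\Q(\sqrt D)$ exceeds $X^\theta$, so that $h\le\sqrt d\,L(1,\chi_d)/(2\theta\log X)$.
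\end{corollary}

The matrices $(a+b)$ and $(ab)$ have rank at most $2$ and $1$, and the main step of the proof uses nothing else about them. It therefore applies to the values of any polynomial on a Cartesian product.

\begin{theorem}\label{thm:structure}
For all $r\ge1$ and $\eta>0$ there is an integer $C=C(r,\eta)$ with the following property. Let $K$ be any positive integer and $\cB$ any finite set. Suppose that
\[
(D_{ib},x_{ib},y_{ib})\qquad(1\le i\le K,\ b\in\cB)
\]
are $(n,Y)$-solutions with $|D_{ib}|\ge Y^\eta$, and that the matrix $(D_{ib})$ has rank at most $r$. Then $\cB$ can be partitioned into $O_{K,r,\eta}(\rad(n)^rY^\eta)$ classes, on each of which the $2K$ functions $b\mapsto x_{ib}$ and $b\mapsto y_{ib}$ span a space of dimension at most $C$.
\end{theorem}

The point is that $C$ does not depend on $K$. One consequence (Theorem \ref{thm:twists}) is the following. If $K$ is large in terms of $\eps$ and $\theta$, and $a_1,\dots,a_K\le X$ are any distinct squarefree positive integers, then only $O(X^\eps)$ integers $b$ satisfy $\epsilon_{a_ib}\le X^\theta$ for all $i$. The implied constant does not depend on the $a_i$.

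\begin{remark}
The value of $\delta$ that we obtain is very small, and for the full interval \eqref{eqn:diao} has a much better dependence on $\theta$. Our results do not improve \eqref{eqn:diao}, and they fall well short of the conjectures of Gauss and Hooley. What is new is that the sets are arbitrary.
\end{remark}

In Section \ref{sec:structure} we prove Theorem \ref{thm:structure}. In Section \ref{sec:twists} we analyze the families of bounded rank for products and sums, and deduce Theorem \ref{thm:main}. Section \ref{sec:class} contains the applications, and Section \ref{sec:other} discusses related work and the origin of the methods.

\section{A bounded rank representation for small solutions}\label{sec:structure}

In this section we prove Theorem \ref{thm:structure}. We refer to the indices $i$ as rows and to the elements of $\cB$ as columns. Implied constants, and terms $o(1)$ as $Y\to\infty$, may depend on $K$, $r$ and $\eta$. The parameters $m,k,h$ chosen below depend only on $r$ and $\eta$. We may assume that $Y$ is large, since otherwise there are boundedly many distinct columns. Note that $|n|\le Y^2$ and $\gcd(n,2D_{ib}x_{ib}y_{ib})=1$.

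Choose a basis of the lattice generated by the columns of $(D_{ib})$. This gives vectors $t_b\in\Z^r$ such that, for each $i$, the entry $D_{ib}$ is a linear form in $t_b$ with integer coefficients.

\subsection{Local expansions}\label{sec:local}
Put
\[
\eta_1:=\frac{\eta}{12r},\qquad m:=\left\lceil \frac2{\eta_1}\right\rceil,\qquad M:=\prod_{p\mid n}p^{\lceil\eta_1v_p(n)\rceil}\le\rad(n)Y^{2\eta_1}.
\]
We subdivide the columns in three steps.

First, for each $i$ we fix the sign of $D_{ib}$, a dyadic range $[R_i,2R_i)$ for $|D_{ib}|$, and a dyadic range for $y_{ib}$. This gives $Y^{o(1)}$ classes.

Second, the vectors $(D_{ib}/R_i)_i$ now lie in a bounded part of a subspace of $\R^K$ of dimension at most $r$. We cut it into $O(Y^{r\eta_1})$ pieces of diameter at most $Y^{-\eta_1}$.

Third, we fix $t_b$ modulo $M$, and then $x_{ib}/y_{ib}$ modulo $p$ for all $i$ and all $p\mid n$. Each of the latter residues is a square root of $D_{ib}$, so this step gives at most $M^r2^{K\omega(n)}=M^rY^{o(1)}$ classes.

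In all we obtain at most $\rad(n)^rY^{\eta/4+o(1)}$ classes. Let $\cC$ be one of them, and choose $b_0\in\cC$. For $b\in\cC$ put
\[
D_i:=D_{ib_0},\qquad u_{ib}:=\frac{D_{ib}}{D_i}-1,\qquad\zeta_{ib}:=\sum_{j=0}^m\binom{1/2}{j}u_{ib}^j .
\]
For each $i$, the rational number $\zeta_{ib}$ is a polynomial in $t_b$ of degree at most $m$. We have $|u_{ib}|\le Y^{-\eta_1}$, and $v_p(u_{ib})\ge\eta_1v_p(n)$ for $p\mid n$. Hence $\zeta_{ib}=\sqrt{1+u_{ib}}+O(Y^{-2})$ in $\R$, and $\zeta_{ib}\equiv\sqrt{1+u_{ib}}\pmod n$ in $\Z_p$ for $p\mid n$.

At the real place, put $E_i:=\max(1,|D_i|y_{ib_0}^2/|n|)\le Y^2$. We claim that
\begin{equation}\label{eqn:real}
\frac{(y_{ib}\sqrt{|D_i|},\,x_{ib})}{\sqrt{|n|E_i}}=\kappa_{ib}\,(1,\zeta_{ib})+e_{ib}\,(0,1),\qquad\kappa_{ib}\ll1,\quad e_{ib}\ll E_i^{-1}.
\end{equation}
If $E_i=1$, the left side is bounded and the claim is clear. If $E_i>1$, then $D_i>0$ and $y_{ib}\sqrt{D_i}\asymp\sqrt{|n|E_i}$. The claim then follows from
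\[
x_{ib}-y_{ib}\sqrt{D_{ib}}=\frac{n}{x_{ib}+y_{ib}\sqrt{D_{ib}}}\ll\frac{\sqrt{|n|E_i}}{E_i}
\]
and $\sqrt{D_{ib}}=\sqrt{D_i}\,(\zeta_{ib}+O(Y^{-2}))$.

At a prime $p\mid n$, let $\sqrt{D_i}\in\Z_p^\times$ be the root congruent to $x_{ib}/y_{ib}$ modulo $p$. It does not depend on $b$. The number $x_{ib}/(y_{ib}\sqrt{D_i})$ is $1$ modulo $p$, and its square is $1+u_{ib}$ modulo $n$. Since $p$ is odd, it follows that
\begin{equation}\label{eqn:padic}
(y_{ib}\sqrt{D_i},\,x_{ib})=\kappa'_{ib}\,(1,\zeta_{ib})+e'_{ib}\,(0,1),\qquad\kappa'_{ib}\in\Z_p,\quad e'_{ib}\in n\Z_p.
\end{equation}

\subsection{A determinant of tensors}
For a set $I$ of rows and a column $b$, define
\[
w_I(b):=\bigotimes_{i\in I}(y_{ib},x_{ib})\in\Z^{2^{|I|}},\qquad w_\emptyset(b):=1 .
\]
We say that $I$ is \emph{independent} on a set of columns if the vectors $w_I(b)$, with $b$ in that set, span $\Q^{2^{|I|}}$. Subsets of independent sets are independent.

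\begin{lemma}\label{lem:det}
There is a $k=k(r,\eta)$ such that no set of $k$ rows is independent on $\cC$.
\end{lemma}

\begin{proof}
Let $|I|=k$ and $N:=2^k$. Let $\Delta\in\Z$ be the determinant of any $N$ of the vectors $w_I(b)$ with $b\in\cC$. We must show that $\Delta=0$.

For $S\subset I$, let $\tau_S(b)$ be the tensor whose $i$th factor is $(0,1)$ if $i\in S$ and $(1,\zeta_{ib})$ otherwise. Its entries are bounded, and they are $p$-integral for $p\mid n$. They are also polynomials in $t_b$ of degree at most $mk$. So for fixed $S$ the vectors $\tau_S(b)$ span a space of dimension at most $(mk+1)^r$.

Insert \eqref{eqn:real} or \eqref{eqn:padic} and expand the determinant multilinearly. Each term corresponds to a choice of a subset $S_b\subset I$ for each of the $N$ columns, and it contains the factor $\det(\tau_{S_b}(b))_b$. This factor vanishes unless every subset is chosen at most $(mk+1)^r$ times. Consider such a choice, and let $\pi_i$ be the proportion of the $N$ columns with $i\in S_b$. For a uniformly random column, the set $S_b$ has entropy at least $k\log2-r\log(mk+1)$. By subadditivity, and since the binary entropy of $\pi$ is at most $\log2-2(\pi-\frac12)^2$, this entropy is at most $k\log2-2\sum_i(\pi_i-\frac12)^2$. The Cauchy--Schwarz inequality now gives
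\begin{equation}\label{eqn:entropy}
\sum_{i\in I}\left|\pi_i-\tfrac12\right|\le\gamma:=\sqrt{kr\log(mk+1)}.
\end{equation}

Replacing $y_{ib}$ by $y_{ib}\sqrt{|D_i|}$ for all $i\in I$ multiplies $\Delta$ by $\prod_i|D_i|^{N/4}\ge Y^{\eta kN/4}$. Hence \eqref{eqn:real} and \eqref{eqn:entropy} yield
\[
|\Delta|\ll Y^{-\eta kN/4}|n|^{kN/2}\max_{(S_b)}\prod_{i\in I}E_i^{N(1/2-\pi_i)}\le Y^{-\eta kN/4+2\gamma N}|n|^{kN/2}.
\]
For $p\mid n$ the numbers $\sqrt{D_i}$ are $p$-adic units, so \eqref{eqn:padic} and \eqref{eqn:entropy} yield $|\Delta|_p\le|n|_p^{N(k/2-\gamma)}$. As $|n|\le Y^2$, we conclude that
\[
|\Delta|\prod_{p\mid n}|\Delta|_p\ll Y^{N(4\gamma-\eta k/4)}.
\]
Choose $k$ so large that $4\gamma<\eta k/4$. For large $Y$ the left side is then less than $1$, which forces $\Delta=0$.
\end{proof}

\begin{lemma}\label{lem:base}
The class $\cC$ can be partitioned into $O(1)$ subclasses, on each of which the following holds. There is a set $I$ of fewer than $k$ rows, and for each row $j\notin I$ there are linear forms $P_j,Q_j$ with integer coefficients, such that
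\begin{equation}\label{eqn:PQ}
\big(P_j(w_I(b)),\,Q_j(w_I(b))\big)=g_{jb}\,(x_{jb},y_{jb})
\end{equation}
with integers $0<|g_{jb}|\le Y^{O(1)}$.
\end{lemma}

\begin{proof}
We prove this for every nonempty $\cC'\subset\cC$, by induction on the number of sets of rows that are independent on $\cC'$. This number is at most $2^K$. Let $I$ be a maximal independent set, so that $|I|<k$ by Lemma \ref{lem:det}. For $j\notin I$, the dependence of $I\cup\{j\}$ gives a relation
\[
x_{jb}Q_j(w_I(b))=y_{jb}P_j(w_I(b))\qquad(b\in\cC')
\]
with $(P_j,Q_j)\ne(0,0)$. By Cramer's rule the coefficients may be taken to be integers of size $Y^{O(1)}$. Since $\gcd(x_{jb},y_{jb})=1$, we get \eqref{eqn:PQ} with $g_{jb}\in\Z$. The columns at which no $g_{jb}$ vanishes form one subclass. On the set of columns with $g_{jb}=0$, for a given $j$, the set $I$ is no longer independent. So the induction hypothesis applies to each of these at most $K$ sets.
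\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
On a subclass from Lemma \ref{lem:base}, all the solutions are algebraic functions of boundedly many variables. We now use the fact that they are also integers.

Put $d:=2k+r$, $\eta_2:=\eta/(4d)$ and $h:=\lceil4/\eta_2\rceil$. Let $z_b\in\Z^d$ be the vector consisting of $t_b$ and the $x_{ib},y_{ib}$ with $i\in I$, padded with zeros. By \eqref{eqn:PQ},
\[
n\,g_{jb}^2=P_j(w_I(b))^2-D_{jb}Q_j(w_I(b))^2=G_j(z_b)
\]
for a polynomial $G_j$ with integer coefficients.

For each column there is an odd prime $p\ll\log Y$ not dividing $n\prod_jg_{jb}$. Let $q$ be the least power of $p$ with $q\ge Y^{\eta_2}$. Subdivide the columns according to $p$, the residues of the $g_{jb}$ modulo $p$, and the residue of $z_b$ modulo $q$. This multiplies the number of classes by at most $Y^{\eta/4+o(1)}$, so the total is $O(\rad(n)^rY^\eta)$.

Fix one of the final classes and a column $b_1$ in it. Then $g_{jb}/g_{jb_1}$ is the square root of $G_j(z_b)/G_j(z_{b_1})$ which is $1$ modulo $p$, and so it is given by the binomial series. By \eqref{eqn:PQ}, each of the $2K$ functions $x_{ib},y_{ib}$ is therefore the value of a power series in $\Z_p[[T_1,\dots,T_d]]$ at the point $z_b-z_{b_1}\in q\Z^d$. There are at most $h^d$ monomials of degree less than $h$. Hence the matrix whose rows are these $2K$ functions is congruent modulo $q^h$ to a matrix over $\Z_p$ of rank at most $h^d$.

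Put $C:=2h^d$. It follows that each $C\times C$ minor is an integer divisible by $q^{hC/2}\ge Y^{2C}$. Its absolute value is at most $C!\,Y^C$, so it vanishes for large $Y$. Since $C$ depends only on $r$ and $\eta$, the theorem is proved.\qed

\section{Relation to twists and shifts}\label{sec:twists}

In this section we prove Theorem \ref{thm:main}, treating products and sums separately. We use the affine B\'ezout inequality \cite{He} in the following form. Over an algebraically closed field, the irreducible components of the zero set of any family of polynomials of degree at most $e$ in $N$ variables have total degree at most $e^N$. We also need a divisor bound.

\begin{lemma}\label{lem:divisor}
Fix $c$ and $d$. Let $F$ be a number field of degree at most $d$, and let $N$ be an integer with $0<|N|\le Y^c$. The number of algebraic integers in $F$ which divide $N$, and whose conjugates all have modulus at most $Y^c$, is at most $Y^{o(1)}$, uniformly in $F$ and $N$. In particular, $\cS_n(Y)$ has at most $Y^{o(1)}$ elements in each square class.
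\end{lemma}

\begin{proof}
At most $\tau(N)^d$ ideals divide $N$, where $\tau$ is the divisor function. Two admissible generators of one ideal differ by a unit whose logarithmic embedding is $O(\log Y)$. There are $(\log Y)^{O(1)}$ such units, because only $O_d(1)$ algebraic integers of degree at most $d$ have all their conjugates of modulus at most $2$. For the last assertion, $x+y\sqrt D$ divides $n$ in a fixed quadratic field, and $D$ divides $x^2-n\ne0$.
\end{proof}

\subsection{Simultaneous twists}

\begin{theorem}\label{thm:twists}
For every $\eta>0$ there is a $K=K(\eta)$ with the following property. If $a_1,\dots,a_K$ are nonzero integers in distinct square classes, then the number of integers $b$ such that $a_ib\in\cS_n(Y)$ for all $i$ is $O_\eta(\rad(n)Y^{2\eta})$.
\end{theorem}

\begin{proof}
Let $C=C(1,\eta)$ and $K:=4^C+1$. We may discard the $b$ with $|b|<Y^\eta$. For the others, choose solutions $(a_ib,x_{ib},y_{ib})$ and apply Theorem \ref{thm:structure}. It suffices to show that each class has at most $Y^{o(1)}$ columns. Fix complex square roots and put
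\[
\alpha_{ib}:=x_{ib}+y_{ib}\sqrt{a_i}\sqrt b,\qquad\alpha'_{ib}:=x_{ib}-y_{ib}\sqrt{a_i}\sqrt b .
\]
On one class these functions of $b$ span a space of dimension at most $2C$. So there are points $z_b\in\C^{2C}$ and linear forms $L_i,L_i'$ with $\alpha_{ib}=L_i(z_b)$ and $\alpha'_{ib}=L'_i(z_b)$. The points lie on the algebraic set defined by $L_iL_i'=n$ for all $i$. Its components have total degree at most $4^C$. Let $V$ be one of them.

We claim that $\prod_iL_i^{m_i}$ is constant on $V$ for some nonzero $(m_i)\in\Z^K$. This is clear if $V$ is a point. Otherwise, the normalization of the projective closure of $V$ has at most $\deg V<K$ prime divisors at infinity. The divisors of the functions $L_i$ are supported on them, and the claim follows. Thus if $z_b$ and $z_{b'}$ lie on $V$, then
\begin{equation}\label{eqn:relation}
\prod_i\alpha_{ib}^{m_i}=\prod_i\alpha_{ib'}^{m_i}.
\end{equation}

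No quotient $\alpha_{ib}/\alpha'_{ib}$ is a root of unity. Indeed, its trace is $4x_{ib}^2/n-2$, which is not an integer unless $n=\pm1$. If $n=\pm1$, then the field is real and $x_{ib}y_{ib}\ne0$, so the quotient is not $\pm1$.

Suppose that the $2K$ fields $\Q(\sqrt{a_ib})$ and $\Q(\sqrt{a_ib'})$ are distinct, and let $F$ be their compositum. Projecting \eqref{eqn:relation} to the eigenspaces of the corresponding quadratic characters in $F^\times\otimes\Q$ gives $m_i=0$ for all $i$, a contradiction. So $b'$ lies in the square class of $a_ia_jb$ for some $i,j$. The columns on $V$ therefore occupy at most $K^2$ square classes, and Lemma \ref{lem:divisor} completes the proof.
\end{proof}

\subsection{Simultaneous shifts}
The remark after Theorem \ref{thm:main} shows that the analogue of Theorem \ref{thm:twists} for shifts has exceptions. We show that they all involve the same divisibility phenomenon. We begin with the algebraic part of the argument.

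\begin{lemma}\label{lem:algebra}
Let $\kk$ be an algebraically closed field of characteristic $0$. Let $A$ and $B$ be finitely generated $\kk$-domains, with $B$ normal and $B^\times=\kk^\times$. Let $a\in A\setminus\kk$ and $b\in B\setminus\kk$, and suppose that $x,y\in A\otimes_\kk B$ satisfy
\[
x^2-(a+b)y^2=1,\qquad y\ne0 .
\]
Then there is exactly one $c\in\kk$ such that $b+c$ is a square in $B$. For a suitable square root $\beta$ of $b+c$ and some $m\ge1$ we have, with $w^2=a+b$,
\begin{equation}\label{eqn:RD}
(x+yw)^2(\beta-w)^m=(x-yw)^2(\beta+w)^m .
\end{equation}
\end{lemma}

\begin{proof}
We use two facts about field extensions $F_1,F_2$ of $\kk$. First, each $F_i$ is algebraically closed in $\Frac(F_1\otimes F_2)$. Second, if $f_i\in F_i\setminus\kk$, then $f_1+f_2$ is not a square in that field. To see the second fact, we may assume that $F_i$ is the function field of a smooth variety $V_i$ on which $f_i$ is regular and $df_i$ has no zero. The divisor of $f_1+f_2$ on $V_1\times V_2$ is then nonempty and reduced. In particular $a+b$ is not a square, and so $x\neq0$.

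If $b+c_1=\beta_1^2$ and $b+c_2=\beta_2^2$ with $c_1\ne c_2$, then $\beta_1\pm\beta_2$ are units of $B$. They are then constant, which is impossible. So there is at most one $c$. Put $\beta:=\sqrt{b+c}$ if $c$ exists, and $\beta:=b$ otherwise.

Let $E:=\Frac B$, let $\Omega:=\Frac(A\otimes\overline E)$, and let $\epsilon:=x+yw$. Let $\sigma$ be an automorphism of $\overline E$ over $\kk(\beta)$. We extend it to $\Omega(w)$ so that it fixes $A$ and $w$. We claim that $\sigma\epsilon=\pm\epsilon$.

Let $\mu$ be the valuation attached to a prime divisor on a normal projective model of $\Frac A$, with uniformizer $\pi\in\Frac A$ and residue field $F_\mu$. It extends to $\Omega$ with residue field $\Frac(F_\mu\otimes\overline E)$, and $\sigma$ preserves it. If $\mu(x)\ge0$, then $\epsilon$ and $\sigma\epsilon$ have integral trace and norm $1$, so both are units above $\mu$.

Suppose that $\mu(x)<0$. Since $a+b=(x/y)^2(1-x^{-2})$, the integer $\mu(a+b)=2e$ is even, and the residue $\rho$ of $(a+b)/\pi^{2e}$ is a square in $\Frac(F_\mu\otimes E)$. There are two cases.
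\begin{itemize}
\item If $\mu(a)<0$, then $\rho\in F_\mu$, and so $\sqrt\rho\in F_\mu$.
\item If $\mu(a)\ge0$, then $\rho=\bar a+b$. The second fact gives $\bar a\in\kk$, and the first gives $\sqrt\rho\in E$. As $B$ is normal, $\bar a=c$ and $\sqrt\rho=\pm\beta$.
\end{itemize}
In both cases $\sigma$ fixes $\sqrt\rho$. The two extensions of $\mu$ to $\Omega(w)$ are distinguished by the residue $\pm\sqrt\rho$ of $w/\pi^e$, so $\sigma$ fixes each of them.

Thus $\sigma\epsilon/\epsilon=x_1+y_1w$ is a unit above every $\mu$. So $x_1\in A\otimes\overline E$ has no poles, which means that $x_1\in\overline E$. Since $(a+b)y_1^2=x_1^2-1$ and $a+b$ is not a square in $\Omega$, we get $y_1=0$ and $x_1=\pm1$. This proves the claim.

It follows that $\epsilon^2=x_2+y_2w$ with $x_2,y_2\in A\otimes(B\cap\kk(\beta))$ and $y_2=2xy\ne0$. We have $B\cap\kk(\beta)=\kk[\beta]$, because the denominator of a reduced fraction lying in $B$ is a unit of $B$. So $x_2,y_2\in F[\beta]$, where $F:=\Frac A$. If $\beta=b$, then $x_2^2-(a+b)y_2^2=1$ is impossible by the parity of degrees. Hence $c$ exists.

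Finally, $(\beta+w)(\beta-w)=c-a$ lies in $F^\times$, so $F[\beta,w]$ is the ring of Laurent polynomials in $\beta+w$. Its unit $\epsilon^2$ must equal $\lambda(\beta+w)^m$ with $\lambda\in F^\times$ and $m\ne0$. Changing the sign of $\beta$ if necessary, we have $m\ge1$. Comparing with the conjugate identity gives \eqref{eqn:RD}.
\end{proof}

\begin{theorem}\label{thm:shifts}
For every $\eta>0$ there is a $C_1=C_1(\eta)$ such that the following holds for each $K>C_1$ and all $Y\ge Y_0(K,\eta)$. Let $a_1,\dots,a_K\in[-Y,Y]$ be distinct integers. Suppose that more than $\rad(n)^2Y^{2\eta}$ integers $b\in[-Y,Y]$ satisfy $a_i+b\in\cS_n(Y)$ for all $i$. Then there are integers $c_1,c_2,N$ of absolute value at most $Y^{14}$, with $c_2N\ne0$, such that
\[
c_2a_i-c_1\ \text{ divides }\ N
\]
for at least $K/C_1$ indices $i$.
\end{theorem}

\begin{proof}
Let $C=C(2,\eta)$ and $C_1:=3^{2C+1}$. Suppose that for some fixed $K$ there is a sequence of counterexamples with $Y\to\infty$. In each of them, discard the $O(Y^\eta)$ values of $b$ with some $|a_i+b|<Y^\eta$, and apply Theorem \ref{thm:structure}. We obtain a class with $\gg Y^\eta$ columns. Choose $C$ of the functions $x_{ib},y_{ib}$ which span the others on this class. Adjoining the coordinate $b$, we get a set $\cC$ of $\gg Y^\eta$ integer points
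\[
z=(b,z_1,\dots,z_C)\in[-Y,Y]^{C+1}
\]
with distinct first coordinates. On $\cC$ we have $x_{ib}=L_i(z)$ and $y_{ib}=M_i(z)$, where $L_i,M_i$ are linear forms in $z_1,\dots,z_C$ whose coefficients are rational numbers of height $Y^{O(1)}$.

To avoid keeping track of heights, we pass to the limit along a nonprincipal ultrafilter on the sequence. ``Almost always'' refers to this ultrafilter. Inside the ultrapower of $\overline\Q$, let $\mathbf Q$ be the field of sequences of rational numbers of height $Y^{O(1)}$, and let $\kk$ be its algebraic closure. Any finitely many elements of $\kk$ are represented by algebraic numbers of height $Y^{O(1)}$ in number fields of bounded degree. The data $n,a_i,L_i,M_i$ are defined over $\mathbf Q$, and the ultraproduct of the sets $\cC$ is a subset $\cC^*$ of $\mathbf Q^{C+1}$.

Call a Zariski closed subset of $\kk^{C+1}$ \emph{rich} if there is a $\gamma>0$ such that, almost always, its defining equations hold at $Y^\gamma$ or more points of $\cC$. By \L o\'s's theorem this depends only on the intersection of the set with $\cC^*$. The whole space is rich, so there is a minimal rich set $V$. By minimality, $V$ is irreducible and $V\cap\cC^*$ is Zariski dense in it. In particular $V$ is stable under $\mathrm{Gal}(\kk/\mathbf Q)$. The function $b$ is not constant on $V$. Let $B$ be the normalization of $\kk[V]$.

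We claim that $B^\times=\kk^\times$. Let $u\in B^\times$, and write $u=f/g$ with $f,g\in\kk[V]$. Both $u$ and $1/u$ satisfy monic equations over $\kk[V]$. Clear the denominators in the coefficients of these equations. Almost always, we find a number field of bounded degree and a positive integer $N_0=Y^{O(1)}$ with the following property. At every point $z$ of $\cC$ on $V$ with $f(z)g(z)\ne0$, the numbers $N_0u(z)$ and $N_0/u(z)$ are integers of that field, and their conjugates are at most $Y^{O(1)}$. By Lemma \ref{lem:divisor}, $u(z)$ takes at most $Y^{o(1)}$ values. The locus $fg=0$ in $V$ is not rich, so for some $z^*\in V\cap\cC^*$ the locus $f=u(z^*)g$ in $V$ is rich. By minimality $u$ is constant, as claimed.

Now consider the set of triples $(a,L,M)\in\kk\times\kk^C\times\kk^C$ such that
\[
L(z)^2-(a+b)M(z)^2=n\qquad\text{for all }z\in V .
\]
It is defined by equations of degree at most $3$, so it has at most $C_1$ components. It contains the $K$ points $(a_i,L_i,M_i)$. Some component $\Xi$ contains at least $K/C_1>1$ of them, and so $a$ is not constant on $\Xi$. Apply Lemma \ref{lem:algebra} with $A=\kk[\Xi]$, $x=L(z)/\sqrt n$ and $y=M(z)/\sqrt n$. The resulting constant $c$ is unique and $V$ is Galois stable, so $c\in\mathbf Q$.

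Choose a point of $V\cap\cC^*$ with $b+c\ne0$, and lift it to the normalization. Specialize \eqref{eqn:RD} at this point and at any $(a_i,L_i,M_i)\in\Xi$. Almost always we obtain an identity of algebraic numbers
\[
\alpha^2(\beta-w)^m=\alpha'^2(\beta+w)^m .
\]
Here $w^2=a_i+b$, $\beta^2=b+c$ with $c\in\Q$, and $\alpha,\alpha'=x_{ib}\pm y_{ib}w$. Since $\alpha\alpha'w\ne0$, we have $\beta\ne\pm w$, that is, $a_i\ne c$. The number $v:=(\beta+w)/(\beta-w)$ satisfies $v^m=\alpha^4/n^2$ and $v^{-m}=\alpha'^4/n^2$. Hence $n^2v^{\pm1}$ are algebraic integers and $|v^{\pm1}|\le4Y^4$. Therefore the nonzero rational number
\[
s_i:=n^2(2-v-v^{-1})=\frac{4n^2(a_i+b)}{a_i-c}
\]
is an integer, and $s_i\ll Y^8$. Solving for $c$ gives $c=c_1/c_2$ with $c_1\ll Y^9$ and $c_2\ll Y^8$. Finally,
\[
(c_2a_i-c_1)(s_i-4n^2)=4n^2(c_2b+c_1)=:N,
\]
where $0<|N|\ll Y^{13}$ and $N$ does not depend on $i$. So the conclusion of the theorem holds almost always, contrary to the choice of the sequence.
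\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $Y:=X^\theta$ and $\eta:=\eps/(8\theta)$, so that
\[
\rad(n)^2Y^{2\eta}\le X^{\eps/2}\le X^{-\eps/2}|\cB| .
\]

For products, let $\nu(b)$ be the number of $a\in\cA$ with $ab\in\cS_n(Y)$, and take $K$ from Theorem \ref{thm:twists}. By Lemma \ref{lem:divisor}, each square class contains at most $T=X^{o(1)}$ of these $a$. We count the tuples $(a_1,\dots,a_K,b)$ with the $a_i$ in distinct square classes and all $a_ib\in\cS_n(Y)$. This gives
\[
\sum_{b\in\cB}\max(\nu(b)-KT,0)^K\ll X^{-\eps/2}|\cA|^K|\cB| .
\]
By H\"older's inequality, $\sum_b\nu(b)\ll(X^{-\eps+o(1)}+X^{-\eps/(2K)})|\cA||\cB|$.

For sums, let $\nu(b)$ be the number of $a\in\cA$ with $a+b\in\cS_n(Y)$. By the divisor bound, the number of tuples in $\cA^K$ which satisfy the conclusion of Theorem \ref{thm:shifts} is at most $Y^{42+o(1)}|\cA|^{K-K/C_1}$. Since $C_1$ does not depend on $K$, we can fix $K$ so large that this is $O(X^{-\eps/2}|\cA|^K)$. Every other tuple of distinct elements occurs for at most $X^{-\eps/2}|\cB|$ values of $b$. Hence
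\[
\sum_{b\in\cB}\max(\nu(b)-K,0)^K\ll X^{-\eps/2}|\cA|^K|\cB| ,
\]
and H\"older's inequality again completes the proof.\qed

\section{Relation to units and class groups}\label{sec:class}

\subsection{The three examples}
An integer with restricted digits is, in exactly one way, the sum of its lower half and its upper half. Each half ranges over a set whose size is a positive power of $X$. This gives (1).

For (2), the family has $X^{1-1/\kappa+o(1)}$ members \cite{HT}. Each is a product of two members not exceeding $\sqrt X(\log X)^\kappa$, and there are $X^{(1-1/\kappa)/2+o(1)}$ of those. The power saving in Theorem \ref{thm:main} absorbs the factors $X^{o(1)}$.

For (3), a progression with $H$ terms is contained in the sum of two progressions with $\lceil\sqrt H\rceil$ terms each.

\subsection{Proof of Corollary \ref{cor:class}}
If $D>1$ is squarefree and $\epsilon$ is the fundamental unit of $\Q(\sqrt D)$, then $\epsilon_D\le\epsilon^6$. So the assertion on units follows from Theorem \ref{thm:main} with $n=1$ and $6\theta$ in place of $\theta$. The bound for $h$ then follows from \eqref{eqn:dirichlet}.

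For the torsion we use the pigeonhole argument of \cite{EV}. Let $\delta_0$ be given by Theorem \ref{thm:main} for $\eps$ and $2\theta+1$. Put $Z:=X^{2\theta/\ell}$, and let $\cP$ be the set of primes in $(Z,2Z]$. Choose $\ell_0$ so that $4\theta/\ell_0<\min(\eps/8,\delta_0/2)$. We apply Theorem \ref{thm:main} to the $O(Z^2)$ numbers $n=\pm(p_1p_2)^\ell$ with $p_1\ne p_2$ in $\cP$. After discarding $O(X^{-\delta_0/2}|\cA||\cB|)$ pairs, we may assume that $D\notin\cS_n(X^{2\theta+1})$ for all these $n$.

Next we use the large sieve inequality \cite[Theorem 7.13]{IK},
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{m\le N}c_m\chi(m)\Big|^2\le(N+Q^2)\sum_{m\le N}|c_m|^2 ,
\]
where $\chi$ runs over primitive characters. Take $Q=4X^2$ and apply it to $(\sum_{p\in\cP}\chi(p))^j$, with $j$ fixed so that $Z^j\ge Q^2$. It shows that $|\sum_{p\in\cP}\chi_d(p)|\le|\cP|/2$ for all but $(\log X)^{O(1)}$ fundamental discriminants $|d|\le Q$. Each nonzero $D$ comes from at most $2\min(|\cA|,|\cB|)$ pairs, so the exceptions are negligible. Only $O(1)$ primes of $\cP$ ramify. We may therefore assume that at least $|\cP|/5$ of them split in $\Q(\sqrt D)$.

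Let $\mathcal O:=\Z[\sqrt D]$ and $G:=\Pic(\mathcal O)$. Let $R$ be the regulator of $\mathcal O$, with $R:=1$ if $D<0$. For each split $p\in\cP$ choose a prime $\mathfrak p$ above it. The class of $\mathfrak p^\ell$ lies in $G^\ell$. Fix an ideal $\mathfrak c$ in each class, and write $\mathfrak p^\ell=\gamma_p\mathfrak c$. If $D>0$, then $\log|\gamma_p/\gamma_p'|$ is well defined modulo $2R$, where the prime denotes conjugation.

Suppose that $|\cP|/5>\lceil2R\rceil\,|G^\ell|$. Then for two distinct primes $p_1,p_2$ the ideal $(\mathfrak p_1\mathfrak p_2')^\ell$ has a generator $\alpha=x+y\sqrt D$ with $|\log|\alpha/\alpha'||\le1$. This ideal is divisible by no rational prime, so $\gcd(x,y)=1$ and $y\ne0$. Moreover $x^2-Dy^2=\pm(p_1p_2)^\ell$ and $|\alpha|,|\alpha'|\ll X^{2\theta}$. We have excluded such $D$. Hence $R|G^\ell|\gg|\cP|$.

The class number formula gives $R|G|\ll|D|^{1/2}\log X$. Since $G$ surjects onto the class group of the field, we conclude that
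\[
|\Cl(\Q(\sqrt D))[\ell]|\le|G/G^\ell|\ll|D|^{1/2}X^{-2\theta/\ell}(\log X)^2 .
\]
This proves the corollary.\qed

\section{Relationship to other works}\label{sec:other}

The closest earlier result is Diao's bound \eqref{eqn:diao}, which builds on the work of Reuss \cite{Re} and on Heath-Brown's approximate determinant method \cite{HB2}. There the auxiliary polynomial involves one solution together with the factors of $D$, and the method needs many candidates for $D$ in a short range. The determinant of Lemma \ref{lem:det} involves many solutions at once and does not contain $D$, which is why the sets may be sparse. The use of an auxiliary equation that is linear in the solution, leading to \eqref{eqn:PQ}, also appears in \cite{Di}, where it is followed by the square sieve.

The concentration inequality \eqref{eqn:entropy} plays the part that the law of large numbers plays in the work of Roth \cite{Ro} and of Faltings and W\"ustholz \cite{FW}. The last step in the proof of Theorem \ref{thm:structure} is an instance of the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB1}. The finite generation of the units on a variety modulo constants, used in Theorem \ref{thm:twists}, goes back to Rosenlicht \cite{Rs}. The principle that many coincidences on a Cartesian product must have an algebraic cause is familiar from the theorem of Elekes and R\'onyai \cite{ER}. Ultraproducts are used for questions of that kind in \cite{BB}.

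For a large prime $\ell$, the average of the $\ell$-torsion over all quadratic fields was bounded with a saving of $3/(2\ell+2)$ in the exponent. This is due to Heath-Brown and Pierce \cite{HP} in the imaginary case, and to Chan and Koymans in the real case (see \cite[Section 1.2]{Di}). Frei, Sofos and Widmer \cite{FSW} derive pointwise bounds from the quasi-Riemann hypothesis by way of the lemma of Ellenberg and Venkatesh. In these results the saving is a bounded multiple of $1/\ell$. In Corollary \ref{cor:class} the multiple tends to infinity with $\ell$, although slowly.

Finally, Yamamoto \cite{Ya} constructed an explicit sequence of real quadratic fields with regulator $\gg(\log D)^3$. That is a much stronger lower bound than ours, but it relies on the special shape of the discriminants.

\begin{thebibliography}{FSW}

\bibitem[BB]{BB} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes--Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021).

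\bibitem[BP]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989).

\bibitem[Di]{Di} Y. Diao, \emph{On the average of class numbers of indefinite binary quadratic forms}, arXiv:2610.28001.

\bibitem[DIT]{DIT} W. Duke, \"O. Imamo\=glu and \'A. T\'oth, \emph{Cycle integrals of the $j$-function and mock modular forms}, Ann. of Math. \textbf{173} (2011).

\bibitem[ER]{ER} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A \textbf{89} (2000).

\bibitem[EV]{EV} J. Ellenberg and A. Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007).

\bibitem[FW]{FW} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994).

\bibitem[FJ]{FJ} \'E. Fouvry and F. Jouve, \emph{Size of regulators and consecutive square-free numbers}, Math. Z. \textbf{273} (2013).

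\bibitem[FSW]{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002).

\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{Square-free values of $n^2+1$}, Acta Arith. \textbf{155} (2012).

\bibitem[HP]{HP} D. R. Heath-Brown and L. B. Pierce, \emph{Averages and moments associated to class numbers of imaginary quadratic fields}, Compos. Math. \textbf{153} (2017).

\bibitem[He]{He} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. \textbf{24} (1983).

\bibitem[HT]{HT} A. Hildebrand and G. Tenenbaum, \emph{Integers without large prime factors}, J. Th\'eor. Nombres Bordeaux \textbf{5} (1993).

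\bibitem[Ho]{Ho} C. Hooley, \emph{On the Pellian equation and the class number of indefinite binary quadratic forms}, J. Reine Angew. Math. \textbf{353} (1984).

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[Re]{Re} T. Reuss, \emph{Pairs of $k$-free numbers, consecutive square-full numbers}, arXiv:1212.3150.

\bibitem[RW]{RW} R. C. Rhoades and M. Waldherr, \emph{A Maass lifting of $\Theta^3$ and class numbers of real and imaginary quadratic fields}, Math. Res. Lett. \textbf{18} (2011).

\bibitem[Rs]{Rs} M. Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. \textbf{43} (1957).

\bibitem[Ro]{Ro} K. F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955).

\bibitem[Si]{Si} C. L. Siegel, \emph{The average measure of quadratic forms with given determinant and signature}, Ann. of Math. \textbf{45} (1944).

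\bibitem[Ya]{Ya} Y. Yamamoto, \emph{Real quadratic number fields with large fundamental units}, Osaka J. Math. \textbf{8} (1971).

\end{thebibliography}

\end{document}
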